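\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fw}{\mathfrak w}
\newcommand{\bd}{\mathbf d}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\begin{document}
\title{Counting the values of a cubic polynomial\\ which are norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be an irreducible cubic over a number field $k$. Let $K/k$ be an extension which satisfies the Hasse norm principle and for which few primes fail to be norms of ideals. We prove the Hasse principle for
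$$f(t)=N_{K/k}(x)\ne0$$
and find the order of magnitude of the number of $t$ of bounded height which occur in its solutions. It is the order conjectured by Loughran and Smeets. The result contains a theorem of Irving, and extends to products of linear, quadratic and cubic polynomials.
\end{abstract}

\section{Introduction}

Let $k$ be a number field, let $K/k$ be an extension of degree $n$ and let $f\in k[t]$ be non-constant. Our subject is the equation
\begin{equation}\label{eq}
f(t)=N_{K/k}(x)\ne0.
\end{equation}
We would like to know when it satisfies the Hasse principle and, if it is soluble, how many values of $t$ occur. Let $H$ be the height relative to $k$, so that $\asymp B^2$ elements of $k$ have height at most $B$, and put
$$N(B)=\#\{t\in k:H(t)\le B,\ f(t)\in N_{K/k}(K^*)\}.$$

For cubic $f$, the Brauer--Manin obstruction accounts for any failure of the Hasse principle if $n=2$ or $3$, by \cite{css} and \cite{cs}. Over $\Q$ the same is true for every $K$ if $f$ is quadratic \cite{bhb,dsw} or a product of linear factors \cite{bm}. Achenjang and Woo \cite{aw} have recently combined linear factors with one imaginary quadratic factor when $n=2$.

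The closest work to ours is that of Irving \cite{irving}, who takes $k=\Q$ and $f$ an irreducible cubic. He proves the Hasse principle under three assumptions: $K$ satisfies the Hasse norm principle; there is a prime $q\ge7$ such that all but finitely many primes $p\not\equiv1\pmod q$ have coprime residue degrees in $K$; and $f$ has no root in $\Q(\zeta_q)$. Shute \cite{shute}, also over $\Q$, treats products of factors of degree at most $3$. For linear and quadratic factors he needs only that the exceptional primes have small density. Once there is a cubic factor he too requires them to lie in a few congruence classes.

Concerning $N(B)$, Loughran and Smeets \cite{ls} proved a general upper bound for the number of locally soluble fibres in a family, and conjectured that it is sharp. Over $\Q$ their conjecture was proved by Sofos \cite{sofos} for conic bundles whose non-split fibres have total degree at most $3$, and by Loughran and Matthiesen \cite{lm} for pencils whose non-split fibres lie over rational points. Da Silva \cite{ds} treats a related problem for binary quadratic forms and abelian $K$. We know of no earlier determination of the order of $N(B)$ for Irving's fields, since his sieve may discard more primes than is necessary.

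To state our results, let $P_0=\infty$ and let $P_1,\dots,P_r$ be the closed points of $\PP^1_k$ at which $f$ vanishes. Let $k_i$ be the residue field of $P_i$, let $d_i=[k_i:k]$ and let $e_i$ be the order of $f$ at $P_i$. By a \emph{Chebotarev set} in $k_i$ we mean the set of unramified primes whose Frobenius, in some finite Galois extension of $k_i$, lies in a given union of conjugacy classes. We call the set \emph{abelian} if the extension can be taken to be abelian. Inclusions between such sets are allowed finitely many exceptions.

The Frobenius of a prime of $k_i$ permutes the $n$ embeddings of $K$ in $\bar k$. Let $\cB_i$ be the Chebotarev set of primes for which the greatest common divisor of the cycle lengths does not divide $e_i$. Let $\delta_i$ be its density, and put
$$\Delta=\delta_0+\dots+\delta_r.$$

\begin{thm}\label{main}
Let $k$ be any number field, let $f\in k[t]$ be an irreducible cubic and let $K/k$ satisfy the Hasse norm principle. Assume one of the following.
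\begin{enumerate}
\item[(a)] We have $\delta_0\le\frac16$, and $\cB_1$ lies in an abelian set of density at most $\frac16$.
\item[(b)] We have $\Delta\le\frac1{10}$.
\end{enumerate}
If \eqref{eq} is soluble in every completion of $k$ then it is soluble in $k$, and for large $B$ we have
\begin{equation}\label{count}
N(B)\asymp\frac{B^2}{(\log B)^{\Delta}}.
\end{equation}
This remains true if $t$ is required to approximate given local solutions at finitely many places.
\end{thm}

Irving's assumptions imply (a), because $\cB_0$ and $\cB_1$ then consist of primes which split completely on adjoining $\zeta_q$. Thus Theorem \ref{main} contains his theorem, for all $q\ge7$. His example is $K=\Q(2^{1/q})$. If $f$ has no root in $\Q(\zeta_q)$ then $\delta_0=\delta_1=1/q$ for this field, so the exponent in \eqref{count} is $2/q$. The exponent in his sieve is $2/(q-1)$.

Part (b) imposes no congruence condition. It applies, for instance, to every irreducible cubic if $K/k$ has prime degree $n\ge23$ and Galois group $S_n$. Here $\Delta=2/n$, and the Hasse norm principle is due to Bartels \cite{bartels}. Any abelian set containing $\cB_1$ has density at least $\frac12$, so even over $\Q$ these fields are outside the scope of the results on cubics in \cite{irving} and \cite{shute}.

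Our argument also handles reducible polynomials. Suppose we are given distinct closed points $P_i$ of degree at most $3$, with a Chebotarev set $\cB_i$ in each $k_i$. We call $(\cB_i)$ \emph{sparse} if there are Chebotarev sets $\cP_i\supseteq\cB_i$, with densities $\kappa_i$ summing to $\kappa$, for which one of the following holds.
\begin{enumerate}
\item[(A)] We have $\kappa\le\frac13$. One point is cubic and the others are rational. At the cubic point $\cP_i$ is abelian and $\kappa_i\le\frac16$.
\item[(B)] We have $\kappa\le\frac13$. The sets $\cP_i$ at the cubic points are abelian, and their densities sum to at most $\frac18$.
\item[(C)] We have $\kappa\le\frac1{10}$, and at most one point is cubic.
\item[(D)] We have $\kappa\le c_0$, and $\cP_i$ is abelian at all but at most two of the cubic points.
\end{enumerate}
Here $c_0>0$ is an absolute constant supplied by the proof.

\begin{thm}\label{products}
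Let $K/k$ satisfy the Hasse norm principle. Suppose that the irreducible factors of $f\in k[t]$ have degree at most $3$ and that $(\cB_i)$ is sparse. Then the conclusions of Theorem \ref{main} hold.
\end{thm}

Theorem \ref{main} follows from cases (A) and (C). In Section \ref{red} we also deduce the corresponding case of the Loughran--Smeets conjecture for general pencils. One expects \eqref{count} for every $K$ whenever there is no Brauer--Manin obstruction. We have not been able to prove this: both the Hasse norm principle and the smallness of $\Delta$ are needed in our proof.

The proof is a sieve argument. Its level of distribution comes from the lattice method of Daniel \cite{daniel}, which was carried over to number fields by Frei and Sofos \cite{fs}. From Irving we take the classification of values by their least unwanted prime factor. We also take his treatment of a very large prime factor, in which reciprocity transfers a congruence condition to the cofactor. There are three changes. First, among small primes we remove only those in $\cB_i$, and we enlarge this set only above a fixed power of $B$. This gives the correct power of the logarithm. Secondly, we use only Selberg's sieve and the half-dimensional sieve, so that every constant has a closed form and no numerical integration is needed. Thirdly, when there is no congruence condition, we discard every value with a very large prime factor. Chebyshev's argument, familiar from work on friable values of polynomials such as \cite{bbdt}, shows that enough values remain.

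\section{Reduction to a Sieve Problem}\label{red}

Write $\fo$ for the ring of integers of $k$, and $|\cdot|$ for the absolute norm of an ideal. Let $P_0,\dots,P_r$ be distinct closed points. If $P_i$ is finite, with coordinate $\theta_i\in k_i$, put $L_i(a,b)=a-\theta_ib$. If $P_i=\infty$ put $L_i(a,b)=b$.

Throughout, $S$ is a finite set of places of $k$ containing the infinite places. We take it large enough that, outside $S$, the $\theta_i$ are integral, the $P_i$ have disjoint \'etale reductions, and all the extensions under discussion are unramified. For $\fp\notin S$ the rational points of the reduction of $P_i$ correspond to the primes of $k_i$ of degree one over $\fp$. Hence, if $(a,b)$ is primitive at $\fp$, there is at most one pair $(i,\fP)$ with $\fP\mid\fp$ and $\fP\mid L_i(a,b)$, and this $\fP$ has degree one over $\fp$. We then say that $t=a/b$ \emph{meets $P_i$ at $\fP$}, with multiplicity $\operatorname{ord}_\fP L_i(a,b)$.

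\begin{thm}\label{sieve}
Let $(\cB_i)$ be sparse, with total density $\Delta$. Let $S$ be sufficiently large, and let $U_w\subseteq k_w$ be open and non-empty for each $w\in S$. For large $B$ there are $\gg B^2(\log B)^{-\Delta}$ elements $t\in k$ of height at most $B$ which lie in every $U_w$ and which, for each $i$, meet $P_i$ at no prime of $\cB_i$ outside $S$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{products}, assuming Theorem \ref{sieve}]
Enlarge $S$ so that the leading coefficient of $f$ is an $S$-unit. Let $\fp\notin S$ and $f(t)\ne0$. As $\fp$ is unramified, $f(t)$ is a local norm at $\fp$ if and only if its valuation is divisible by the greatest common divisor of the residue degrees of $\fp$ in $K$. The valuation is $0$ if $t$ meets no $P_i$ above $\fp$. It is $je_i$ if $t$ meets $P_i$ at $\fP\mid\fp$ with multiplicity $j$. In the latter case $\fP$ has degree one over $\fp$, so the residue degrees are the cycle lengths of the Frobenius of $\fP$. Thus $f(t)$ is a local norm if $\fP\notin\cB_i$, and is not one if $\fP\in\cB_i$ and $j=1$.

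For $w\in S$ let $U_w$ be a small neighbourhood of the $t$-coordinate of a local solution. Local norm groups are open. Therefore, for each $t$ provided by Theorem \ref{sieve}, the value $f(t)$ is a norm everywhere locally, and hence globally. This gives the lower bound.

For the upper bound, write each $t$ of height at most $B$ as $a/b$, where $a,b\in\fo$ have conjugates $O(B^{1/[k:\Q]})$ and generate one of finitely many fixed ideals. We may suppose that these ideals are supported on $S$. For $\fp\notin S$ let $\nu(\fp)$ count the pairs $(i,\fP)$ with $\fP\in\cB_i$ of degree one over $\fp$. If $f(t)$ is a norm then $(a,b)$ avoids a proportion $\nu(\fp)/|\fp|+O(|\fp|^{-2})$ of the classes modulo $\fp^2$. The mean value of $\nu$ is $\Delta$, by Chebotarev's theorem. Selberg's sieve, with level a small power of $B$, now gives $N(B)\ll B^2(\log B)^{-\Delta}$.
\end{proof}

The same reasoning applies to other pencils.

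\begin{thm}
Let $V/k$ be a smooth projective irreducible variety with points in every completion, and let $V\to\PP^1$ have geometrically integral generic fibre. Let $P_i$ run over the points with non-split fibre. Let $\cB_i$ consist of the primes of $k_i$ whose Frobenius fixes no geometric component of multiplicity one of that fibre. If $(\cB_i)$ is sparse, with total density $\Delta$, then the number of everywhere locally soluble fibres of height at most $B$ is $\asymp B^2(\log B)^{-\Delta}$.
\end{thm}

\begin{proof}
The upper bound is \cite[Theorem 1.2]{ls}. Spread the fibration out over the $S$-integers, with $S$ large. If $t$ is as in Theorem \ref{sieve} then its fibre has split reduction at each $\fp\notin S$, and so has a $k_\fp$-point by the Lang--Weil estimate and Hensel's lemma. For $w\in S$ the image of $V(k_w)$ contains a non-empty open set, which we take as $U_w$.
\end{proof}

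\section{A Level of Distribution}

We begin the proof of Theorem \ref{sieve}. We may assume that $\kappa$ equals $\frac13$ in cases (A) and (B), equals $\frac1{10}$ in case (C), and is positive in case (D). To arrange this, adjoin a new rational point, with $\cB_i$ empty and $\cP_i$ a Chebotarev set of the missing rational density.

Shrink the $U_w$ so that they avoid the $P_i$. Choose $v_0\in\fo^2$, primitive at the finite places of $S$, and a high power $\fw$ of the product of these places, so that $a/b\in U_w$ for all finite $w\in S$ whenever $(a,b)\equiv v_0\pmod\fw$. Choose a closed ball $\cR\subset(k\otimes\R)^2$ on which $b$ is invertible and $a/b\in U_w$ for all infinite $w$. Let $m=[k:\Q]$, let $T$ be large and put $X=T^{2m}$. We shall sift
$$\cA=\{v=(a,b)\in\fo^2\cap T\cR:\ v\equiv v_0\ (\mathrm{mod}\ \fw),\ a\fo+b\fo=\fo\}.$$
For $v\in\cA$ we have $H(a/b)\ll X^{1/2}$. Each ratio $a/b$ arises $O(1)$ times, since two proportional elements of $\cA$ differ by a unit with bounded conjugates.

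Let $\ff_i(v)$ be the part of the ideal $(L_i(v))$ which is prime to $S$. Then
\begin{equation}\label{size}
|\ff_i(v)|\asymp X^{d_i/2}\qquad(v\in\cA).
\end{equation}
Suppose $\cP_i$ is defined by an abelian extension of $k_i$. If $\fw$ is a high enough power then, for $v,v'\in\cA$, the quotient $L_i(v)/L_i(v')$ is totally positive and congruent to $1$ modulo the conductor. By Artin reciprocity,
\begin{equation}\label{artin}
\text{the Artin symbol of $\ff_i(v)$ is the same for all $v\in\cA$.}
\end{equation}

A \emph{modulus} is a tuple $\bd=(\fd_i)$, where $\fd_i$ is an ideal of $k_i$ prime to $S$. We require each pair $(i,\fP)$ with $\fP\mid\fd_i$ to have degree one over $k$, and distinct pairs to lie over distinct primes of $k$. Put
$$|\bd|=\prod_i|\fd_i|,\qquad\psi(\bd)=|\bd|\prod_i\prod_{\fP\mid\fd_i}(1+|\fP|^{-1}).$$
The conditions $\fd_i\mid L_i(v)$ define an $\fo$-submodule $\Lambda_\bd\subseteq\fo^2$ of index $|\bd|$. We write
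$$\#(\cA\cap\Lambda_\bd)=\frac Y{\psi(\bd)}+r(\bd),\qquad
Y=\frac{\operatorname{vol}(T\cR)}{\operatorname{covol}(\fw\fo^2)}\prod_{\fp\notin S}(1-|\fp|^{-2})\asymp X.$$

\begin{lem}\label{lod}
For each small $\xi>0$ there is a $\xi'>0$ such that
$$\sum_\bd|r(\bd)|\ll X^{1-\xi'}.$$
The sum is over moduli with $|\bd|\le X^{1-\xi}$ and with $|\fd_i|\le X^{1/2-\xi}$ whenever $d_i=1$.
\end{lem}

\begin{proof}
Let $\lambda_1\le\dots\le\lambda_{2m}$ be the successive minima of $\Lambda_\bd$. Among $m+1$ vectors independent over $\Q$ there are two which are independent over $k$. Multiplying these by an integral basis gives $\lambda_{2m}\ll\lambda_{m+1}$. Minkowski's theorem therefore yields
\begin{equation}\label{mink}
(\lambda_1\lambda_{2m})^m\ll|\bd|.
\end{equation}
Put $\tau=\xi/2$ and call $\bd$ \emph{skew} if $\lambda_{2m}>T^{1-\tau}$.

We always have $r(\bd)\ll X/|\bd|$. Indeed, if $\cA\cap\Lambda_\bd$ contains two vectors independent over $k$ then $\lambda_{2m}\ll T$, and otherwise it has $O(1)$ elements. We now count the skew moduli with $D\le|\bd|<2D$. By \eqref{mink}, each has a non-zero $u\in\Lambda_\bd$ with
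$$\|u\|^m\ll L:=DX^{-(1-\tau)/2}.$$
There are $O(L^2)$ such $u$. If no $L_i(u)$ vanishes, the divisor bound leaves $O(X^\epsilon)$ choices for $\bd$. If $L_i(u)=0$ then $d_i=1$, and there are $O(L)$ possibilities for $u$. In this case there are $O(X^{1/2-\xi})$ choices for $\fd_i$, and $O(X^\epsilon)$ for the other components. The number of skew moduli in our range is thus
$$\ll X^\epsilon(L^2+LX^{1/2-\xi})\ll DX^{-\xi/2+\epsilon},$$
and all skew moduli together contribute $O(X^{1-\xi/2+2\epsilon})$.

For the other moduli we detect the condition $a\fo+b\fo=\fo$ by summing $\mu(\fe)$ over common divisors $\fe$ of $a$ and $b$, which are necessarily prime to $S$. Put $E=T^{\tau/3}$. No $L_i$ vanishes on $T\cR$, so each of its integral points lies in $O(X^\epsilon)$ of the $\Lambda_\bd$. The terms with $|\fe|>E$ therefore contribute in total
$$\ll X^\epsilon\sum_{|\fe|>E}X|\fe|^{-2}\ll X^{1+\epsilon}E^{-1}.$$
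If $|\fe|\le E$, we are counting points in a coset of $\Lambda_\bd\cap\fe\fw\fo^2$. This lattice contains $|\fe\fw|\Lambda_\bd$, so it has a fundamental domain of diameter $O(ET^{1-\tau})$. Its index in $\fw\fo^2$ is $|\bd||\fe|^2/|\fe+\fd|$, where $\fd=\prod_iN_{k_i/k}\fd_i$. The number of points is therefore
$$\frac{\operatorname{vol}(T\cR)}{\operatorname{covol}(\fw\fo^2)}\,\frac{|\fe+\fd|}{|\bd||\fe|^2}\,\bigl(1+O(ET^{-\tau})\bigr).$$
Multiplying by $\mu(\fe)$, summing, and completing the sum over $\fe$ gives $Y/\psi(\bd)$ with an error $O(X^{1+\epsilon}|\bd|^{-1}E^{-1})$. We finish by summing over $\bd$.
\end{proof}

\section{Multiplicative Functions and Sieve Bounds}

Let $\gamma$ be Euler's constant and put
$$\sigma(\lambda)=e^{\gamma\lambda}\Gamma(1+\lambda).$$
We shall often use the fact that a Chebotarev set $\cP$ of density $\lambda$ satisfies
\begin{equation}\label{mertens}
\sum_{\fP\in\cP,\ |\fP|<x}|\fP|^{-1}=\lambda\log\log x+c+O(1/\log x).
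\end{equation}
Omitting the primes of degree greater than one changes only the constant $c$.

\begin{lem}\label{karamata}
Let $h\ge0$ be a multiplicative function on the ideals of a number field, with $h(\fP)\ll|\fP|^{-1}$ and $\sum_{j\ge2}h(\fP^j)\ll|\fP|^{-2}$. Suppose that
$$\sum_{|\fP|<x}h(\fP)=\lambda\log\log x+c+o(1)$$
with $\lambda>0$. Then
$$\sum_{|\fm|<x}h(\fm)\sim\frac1{\sigma(\lambda)}\prod_{|\fP|<x}\ \sum_{j\ge0}h(\fP^j).$$
Suppose also that we are given an abelian extension with group $G$, unramified on the support of $h$, and that $\sum_{\chi(\fP)\ne1}h(\fP)$ diverges for every non-trivial character $\chi$ of $G$. Then the ideals with any given Artin symbol contribute a proportion $1/\#G+o(1)$ of the sum.
\end{lem}

\begin{proof}
The product is asymptotic to $A(\log x)^\lambda$ for some $A>0$. As $s\to0^+$, partial summation gives
$$\sum_\fP h(\fP)|\fP|^{-s}=\lambda\log(1/s)-\gamma\lambda+c+o(1).$$
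Hence $F(s)=\sum h(\fm)|\fm|^{-s}\sim Ae^{-\gamma\lambda}s^{-\lambda}$, and the first claim follows from Karamata's Tauberian theorem. The twist of $F$ by a non-trivial $\chi$ is
$$\ll F(s)\exp\Bigl(-\sum_\fP h(\fP)(1-\operatorname{Re}\chi(\fP))|\fP|^{-s}\Bigr)=o(F(s)).$$
The series restricted to one Artin symbol is thus asymptotic to $F(s)/\#G$, and we apply Karamata's theorem again.
\end{proof}

A \emph{sifting system} $\cQ$ consists of a set $\cQ_i$ of primes of $k_i$ for each $i$. We say that $\fp\notin S$ \emph{removes} $v\in\cA$ if, for some $i$, a prime of $\cQ_i$ above $\fp$ divides $\ff_i(v)$. Put
$$g_\cQ(\fp)=\frac{\#\{(i,\fP):\fP\in\cQ_i\text{ has degree one over }\fp\}}{|\fp|+1},\qquad
V_\cQ(z)=\prod_{\substack{\fp\notin S\\|\fp|<z}}(1-g_\cQ(\fp)).$$
Let $d=\sum d_i$, and assume that $S$ contains all primes of norm at most $2d$. For an ideal $\fm$ of $k_i$ prime to $S$ we now define
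$$h(\fm)=\frac1{|\fm|}\prod_{\fP\mid\fm}\Bigl(1-\frac d{|\fP|}\Bigr)^{-1}.$$
Let $S(\fm,\cQ,z)$ count those $v\in\cA$ with $\fm\mid\ff_i(v)$ which are removed by no $\fp$ with $|\fp|<z$ and $\fp\nmid N_{k_i/k}\fm$. This is zero unless $\fm$, placed in position $i$, is a modulus.

\begin{lem}\label{selberg}
Suppose that the $\cQ_i$ lie in fixed Chebotarev sets of total density $\lambda>0$. As $R\to\infty$ we have, uniformly in $\cQ$ and $\fm$,
$$S(\fm,\cQ,R)\le(\sigma(\lambda)+o(1))\,h(\fm)\,YV_\cQ(R)+O\Bigl(R^\epsilon\sum_{|\bd|<R^2}|r(\fm\bd)|\Bigr).$$
\end{lem}

\begin{proof}
Let $g(\fp)=0$ if $\fp\in S$ or $\fp\mid N_{k_i/k}\fm$, and let $g(\fp)=g_\cQ(\fp)$ otherwise. Selberg's sieve gives the stated remainder, with the main term $Y/(\psi(\fm)G(R))$, where
$$G(R)=\sum_{|\fd|<R}\mu^2(\fd)\prod_{\fp\mid\fd}\frac{g(\fp)}{1-g(\fp)}.$$
Form a random ideal by including each $\fp$ with $|\fp|<R$ independently with probability $g(\fp)$. The probability that its norm is less than $R$ is
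$$G(R)\prod_{|\fp|<R}(1-g(\fp)).$$
This can only decrease when $g$ is replaced by the larger function coming from the fixed Chebotarev sets. By Lemma \ref{karamata} it is therefore at least $\sigma(\lambda)^{-1}+o(1)$. Finally, $\psi(\fm)^{-1}\prod_{|\fp|<R}(1-g(\fp))\le h(\fm)V_\cQ(R)$.
\end{proof}

Let $\phi^+$ and $\phi^-$ be the upper and lower bound functions of the half-dimensional sieve; see \cite{iwaniec} or \cite[Chapters 11 and 14]{opera}. They are continuous and tend monotonically to $1$. Explicitly,
\begin{align*}
\phi^+(s)&=2\sqrt{e^\gamma/\pi s}&&(0<s\le2),\\
\phi^-(s)&=\sqrt{e^\gamma/\pi s}\,\log\bigl(2s-1+2\sqrt{s(s-1)}\bigr)&&(1\le s\le3).
\end{align*}
In particular
\begin{equation}\label{phi}
\phi^+(2)<1.0649,\qquad\phi^-(2)>0.9385,\qquad\phi^-(3)>0.99655.
\end{equation}

\begin{lem}\label{half}
Suppose that the $\cQ_i$ lie in fixed Chebotarev sets of total density at most $\frac12$. Let $s\ge1$ be fixed, and let $\fm$ be trivial or a prime of degree one with $|\fm|\ge z$. As $z\to\infty$ we have, uniformly in $\cQ$ and $\fm$,
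$$(\phi^-(s)+o(1))\frac{YV_\cQ(z)}{\psi(\fm)}-E\le S(\fm,\cQ,z)\le(\phi^+(s)+o(1))\frac{YV_\cQ(z)}{\psi(\fm)}+E,$$
where $E$ is the sum of $|r(\fm\bd)|$ over $|\bd|\le z^{s+o(1)}$.
\end{lem}

\begin{proof}
By \eqref{mertens} we have, for $2\le w<w'$,
$$\frac{V_\cQ(w)}{V_\cQ(w')}\le\Bigl(\frac{\log w'}{\log w}\Bigr)^{1/2}\Bigl(1+O\Bigl(\frac1{\log w}\Bigr)\Bigr).$$
This is the hypothesis of \cite[Theorem 11.13]{opera} in dimension $\frac12$, and that theorem gives the result. It is stated for rational primes, so we label the $j$th prime of $k$, in order of norm, by the $j$th rational prime. By the prime ideal theorem this changes each norm by a bounded factor. The hypothesis is preserved, and the norm of a squarefree ideal in the relevant range changes by a factor $z^{o(1)}$.
\end{proof}

In the applications below each modulus occurs $O(X^\epsilon)$ times among the remainders. They may therefore be ignored whenever the moduli are in the range of Lemma \ref{lod}.

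\section{The Sieve}

\subsection{Decomposing the Sifting Function}

Fix $y\in(0,\frac16]$, to be chosen later. From now on we take
$$\cQ_i=\cB_i\cup\{\fP\in\cP_i:|\fP|\ge X^y\},\qquad Z=YV_\cQ(X).$$
By \eqref{mertens} we have
\begin{equation}\label{Z}
Z\asymp X(\log X)^{-\Delta}
\end{equation}
and
\begin{equation}\label{V}
YV_\cQ(X^\rho)\le(\rho^{-\kappa}+o(1))Z\qquad(0<\rho\le1),
\end{equation}
with equality if $\rho\ge y$. This is uniform for $\rho$ bounded away from $0$. Let $\Sigma$ be the number of $v\in\cA$ removed by no prime. To prove Theorem \ref{sieve} it is enough to show that $\Sigma\gg Z$, and then to take $X$ to be a small multiple of $B^2$.

Put $u_i=\frac12$ if $d_i=1$, and $u_i=1$ otherwise. Let $\eta>0$ be small, and let $S_1$ count the $v$ removed by no prime of norm below $X^y$. If such a $v$ is not counted by $\Sigma$, choose a pair $(i,\fP)$ with $\fP\in\cQ_i$, $\fP\mid\ff_i(v)$ and $|\fP|$ minimal. Let $S_2$ count the $v$ for which $|\fP|<X^{u_i-\eta}$. Of the rest, let $S_3$ count those with $d_i\le2$, and let $S_{4,i}$ count those belonging to the cubic point $P_i$. Then
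\begin{equation}\label{decomp}
\Sigma=S_1-S_2-S_3-\sum_{d_i=3}S_{4,i}.
\end{equation}
For the rest of the paper $\epsilon$ denotes a quantity which can be made arbitrarily small by taking $\eta$ small, then $S$ large, and finally $X$ large.

\subsection{Estimating $S_1$ and $S_2$}

Lemma \ref{half}, with $z=X^y$ and $z^s=X^{1/2-\eta}$, gives
\begin{equation}\label{S1}
\bigl(\phi^-(\tfrac1{2y})y^{-\kappa}-\epsilon\bigr)Z\le S_1\le\bigl(\phi^+(\tfrac1{2y})y^{-\kappa}+\epsilon\bigr)Z.
\end{equation}

To estimate $S_2$, define
$$\rho_i(x)=\min\Bigl(x,\ \frac14,\ \frac{u_i-x}2\Bigr),\qquad
J_i=\sigma(\kappa)\int_y^{u_i}\rho_i(x)^{-\kappa}\,\frac{dx}x.$$
A pair $(i,\fP)$ with $|\fP|=X^x$ contributes at most $S(\fP,\cQ,R)$, where $R=X^{(1-\eta)\rho_i(x)}$. We apply Lemma \ref{selberg}. Since $R^2\le X^{(1-\eta)/2}$ and $|\fP|R^2\le X^{u_i-\eta^2}$, the remainders are covered by Lemma \ref{lod}. Using \eqref{V}, and summing over $\fP\in\cP_i$ by means of \eqref{mertens}, we obtain
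\begin{equation}\label{S2}
S_2\le\Bigl(\sum_i\kappa_iJ_i+\epsilon\Bigr)Z.
\end{equation}

\subsection{Summing over the Cofactor}

Suppose $v$ is counted by $S_3$ or $S_{4,i}$, and write $\ff_i(v)=\fm\fP$. By \eqref{size} we have $|\fm|\le X^{2\eta}$ if $d_i\le2$, and $|\fm|\le X^{1/2+2\eta}$ if $d_i=3$. In particular $|\fm|<|\fP|$, so $\fm$ has no prime factor in $\cQ_i$. Let $\vartheta_i=\kappa_i$ if $\cP_i$ is abelian, and let $\vartheta_i=1$ otherwise.

\begin{lem}\label{switch}
Let $0\le\alpha<\beta$ and $y\le\rho<\frac14$, with $\beta+2\rho<u_i$. Assume that $\alpha=0$ or that $\cP_i=\cB_i$. The number of $v$ as above, with a given index $i$ and with $X^\alpha\le|\fm|\le X^\beta$, is at most
$$\Bigl(\vartheta_i\,\frac{\sigma(1+\kappa-\kappa_i)}{\sigma(1-\kappa_i)}\cdot\frac{\beta^{1-\kappa_i}-\alpha^{1-\kappa_i}}{\rho^{1+\kappa-\kappa_i}}+\epsilon\Bigr)Z.$$
\end{lem}

\begin{proof}
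Let $\cQ'$ be obtained from $\cQ$ by replacing $\cQ_i$ with the set of all primes of $k_i$, and put $R=X^\rho$. Each $v$ under consideration is counted by $S(\fm,\cQ',R)$. By Lemmas \ref{selberg} and \ref{lod}, their number is at most
\begin{equation}\label{sw}
(\sigma(1+\kappa-\kappa_i)+o(1))\,YV_{\cQ'}(R)\sum_\fm h(\fm)+o(Z),
\end{equation}
where $\fm$ runs over the cofactors which can occur.

Write $\fm=\fm_0\fm_1$, where $\fm_0$ is composed of primes in $\cP_i\setminus\cQ_i$ and $\fm_1$ of primes outside $\cP_i$. If $\cP_i=\cB_i$ then $\fm_0$ is trivial. Thus in either case of the hypothesis we have $X^\alpha\le|\fm_1|\le X^\beta$. Put
$$H_\fP=\sum_{j\ge0}h(\fP^j)=1+|\fP|^{-1}+O(|\fP|^{-2}).$$
Fix $\fm_0$. If $\cP_i$ is abelian then \eqref{artin}, together with the fact that the large prime is in $\cP_i$, confines the Artin symbol of $\fm_1$ to a proportion $\kappa_i$ of the Galois group. The primes outside $\cP_i$ have density greater than $\frac12$, so each non-trivial character is non-trivial on a positive proportion of them. Both parts of Lemma \ref{karamata} therefore apply. Whether or not $\cP_i$ is abelian we get, uniformly in $\fm_0$,
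$$\sum_{\fm_1}h(\fm_1)\le\Bigl(\frac{\vartheta_i}{\sigma(1-\kappa_i)}\cdot\frac{\beta^{1-\kappa_i}-\alpha^{1-\kappa_i}}{\rho^{1-\kappa_i}}+o(1)\Bigr)\prod_{\substack{\fP\notin\cP_i\\|\fP|<R}}H_\fP.$$
Here and below the primes above $S$ are omitted. The sum of $h(\fm_0)$ is at most the product of $H_\fP$ over $\cP_i\setminus\cQ_i$, and these primes all have norm below $X^y\le R$. A comparison of Euler factors gives
$$V_{\cQ'}(R)\prod_{\substack{\fP\notin\cQ_i\\|\fP|<R}}H_\fP\le V_\cQ(R)\prod_{\fp\notin S}\bigl(1+O_d(|\fp|^{-2})\bigr)\le(1+\epsilon)V_\cQ(R).$$
We insert these bounds in \eqref{sw} and use \eqref{V}.
\end{proof}

For $d_i\le2$ take $\alpha=0$, $\beta=2\eta$ and $\rho=\frac15$. This shows that
\begin{equation}\label{S3}
S_3\le\epsilon Z.
\end{equation}
For a cubic point with $\cP_i$ abelian, take $\alpha=0$, $\beta=\frac12+2\eta$ and $\rho=\frac14-2\eta$. We find that
\begin{equation}\label{S4}
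S_{4,i}\le(\kappa_iC(\kappa_i)+\epsilon)Z,\qquad C(x)=e^{\gamma\kappa}\,2^{1+2\kappa-x}\,\frac{\Gamma(2+\kappa-x)}{\Gamma(2-x)}.
\end{equation}

\subsection{Chebyshev's Argument}

If $\cP_i$ is not abelian then the small factor $\kappa_i$ in \eqref{S4} is lost, and we need another bound. For a cubic point let
$$W_i=\sum_v\ \sum_{\substack{\fP\mid\ff_i(v)\\|\fP|\ge X^{1-\eta}}}\frac{\log|\fP|}{\log X},$$
where $v$ runs over the elements counted by $S_1$. Clearly $(1-\eta)S_{4,i}\le W_i$.

\begin{lem}\label{cheb}
We have $W_i\le\frac32S_1-(M(y)y^{-\kappa}-\epsilon)Z$, where
$$M(y)=\int_y^{1-2y}\phi^-\Bigl(\frac{\min(\frac12,1-x)}y\Bigr)\,dx.$$
\end{lem}

\begin{proof}
By \eqref{size}, the sum of $\log|\fP|/\log X$ over all $\fP\mid\ff_i(v)$ is at most $\frac32+o(1)$. If $\eta<2y$ it follows that
$$W_i+\sum_{X^y\le|\fP|\le X^{1-2y}}\frac{\log|\fP|}{\log X}\,S(\fP,\cQ,X^y)\le\bigl(\tfrac32+o(1)\bigr)S_1,$$
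where $\fP$ runs over all primes of $k_i$ of degree one in the given range. For $|\fP|=X^x$ we use the lower bound in Lemma \ref{half}, with $z=X^y$ and $z^s=X^{\min(1/2,1-x)-\eta}$. The remainders are covered by Lemma \ref{lod}. The result follows on summing over $\fP$ by the prime ideal theorem.
\end{proof}

\subsection{Conclusion}

\emph{Cases (A) and (B).} Here $\kappa=\frac13$, and we choose $y=\frac16$. By \eqref{phi} and \eqref{S1},
$$S_1\ge(1.8108-\epsilon)Z.$$
Let $I(c)=\int_c^1(1-x)^{-1/3}\,dx/x$. With $w=(1-c)^{1/3}$ we have
$$I(c)=\log\frac{\sqrt{1+w+w^2}}{1-w}-\sqrt3\Bigl(\arctan\frac{2w+1}{\sqrt3}-\frac\pi6\Bigr).$$
Thus $I(\frac13)=1.7134\ldots$ and $I(\frac12)=1.2290\ldots$, while $\sigma(\frac13)=1.0824\ldots$. If $d_i=1$ then
$$J_i=\sigma(\tfrac13)\,4^{1/3}I(\tfrac13)<2.945.$$
If $d_i\ge2$, we split the integral at $\frac14$ and $\frac12$ to get
$$J_i=\sigma(\tfrac13)\bigl(3(6^{1/3}-4^{1/3})+4^{1/3}\log2+2^{1/3}I(\tfrac12)\bigr)<3.614.$$
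On $[0,\frac16]$ the logarithmic derivative of $C$ lies between $-2$ and $0$. Hence $C(x)$ decreases there, and $xC(x)$ increases. Moreover $C(0)<4.583$ and $C(\frac16)<3.946$.

We combine \eqref{decomp}, \eqref{S2}, \eqref{S3} and \eqref{S4}. In case (A) the outcome is
$$\frac\Sigma Z\ge1.8108-\frac{2.945+3.614}6-\frac{3.946}6-\epsilon>0.05.$$
In case (B) it is
$$\frac\Sigma Z\ge1.8108-\frac{3.614}3-\frac{4.583}8-\epsilon>0.03.$$

\emph{Case (C).} If there is no cubic point then (B) applies, so we assume there is exactly one. Here $\kappa=\frac1{10}$, and we choose $y=\frac1{20}$. From \eqref{decomp}, \eqref{S3} and Lemma \ref{cheb} we have
$$\Sigma\ge M(y)y^{-\kappa}Z-\tfrac12S_1-S_2-\epsilon Z.$$
By \eqref{phi},
$$M(y)\ge\tfrac45\phi^-(3)+\tfrac1{20}\phi^-(2)>0.8441,\qquad\tfrac12\phi^+(\tfrac1{2y})\le\tfrac12\phi^+(2)<0.5325.$$
We have $\rho_i(x)\ge y$ for $y\le x\le u_i-2y$, and $\rho_i(x)=(u_i-x)/2$ for larger $x$. As $\sigma(\frac1{10})<1.0079$, it follows that
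$$y^\kappa J_i\le\sigma(\kappa)\Bigl(\log\frac{u_i}y+\frac{2y}{u_i-2y}\cdot\frac\kappa{1-\kappa}\Bigr)<3.032.$$
Consequently
$$y^\kappa\,\frac\Sigma Z\ge0.8441-0.5325-0.3032-\epsilon>0.008.$$

\emph{Case (D).} At the cubic points where $\cP_i$ is not abelian we may take $\cP_i=\cB_i$. Let $\epsilon_1$ denote a quantity which can be made arbitrarily small, independently of all the data, by choosing first $y$ and then $c_0$ small. We have $\phi^\pm(\frac1{2y})\to1$ and $M(y)\to1$ as $y\to0$. Also $y^{-\kappa}\to1$ as $\kappa\to0$, and $J_i$ is bounded in terms of $y$. Hence
$$|S_1-Z|\le\epsilon_1Z,\qquad S_2+S_3\le\epsilon_1Z,\qquad W_i\le(\tfrac12+\epsilon_1)Z.$$
By \eqref{S4}, the cubic points with $\cP_i$ abelian contribute at most $\epsilon_1Z$ in total to \eqref{decomp}.

At one of the other cubic points, let $S'$ be the part of $S_{4,i}$ with $|\fP|\le X^{17/16}$. We apply Lemma \ref{switch} with $\alpha=\frac7{16}-\eta$, $\beta=\frac12+2\eta$ and $\rho=\frac14-2\eta$. This gives $S'\le(\frac14+\epsilon_1)Z$. From the definition of $W_i$,
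$$\tfrac{17}{16}S_{4,i}\le W_i+(\tfrac1{16}+\eta)S'\le(\tfrac{33}{64}+\epsilon_1)Z,$$
so that $S_{4,i}\le(\frac{33}{68}+\epsilon_1)Z$. There are at most two such points, and therefore
$$\Sigma\ge(\tfrac1{34}-\epsilon_1)Z.$$

In every case $\Sigma\gg Z$. In view of \eqref{Z} this proves Theorem \ref{sieve}, and with it Theorems \ref{main} and \ref{products}.

\end{document}
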